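# Enhanced corrections to $M_W$ and $\sin^2\theta_{eff}^{lept}$ at three loops and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two classes of higher-order corrections to $M_W$ and $\sin^2\theta_{eff}^{lept}$ are determined. The first consists of all terms that contain $\Delta\alpha$ or more than one factor $1/\sin^2\theta_W$. For $M_W$ they are evaluated using the complete $O(\alpha^2)$ and $O(\alpha^2\alpha_s)$ results. The second is the logarithm $\ln(M_t^2/M_Z^2)$ in the next-to-leading term of the heavy-top expansion. It is obtained in closed form at every electroweak loop order and for arbitrary $M_H/M_t$. This gives the three-loop $O(g^6M_t^4/M_W^4)$ logarithm in both observables and the $O(g^4\alpha_sM_t^2/M_W^2)$ logarithm in $\sin^2\theta_{eff}^{lept}$. The new terms lower the most complete on-shell prediction of $M_W$ by 1.7 MeV, of which 0.7 MeV is of $O(\alpha^3)$.

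---

The Standard Model (SM) predictions for $M_W$ and $s_{eff}^2\equiv\sin^2\theta_{eff}^{lept}$ are among its sharpest tests. Degrassi, Gambino and Sirlin [1] incorporated the two-loop $O(g^4M_t^2/M_W^2)$ corrections [2] in several resummation schemes and found that the scheme dependence largely disappeared. Since then the two-loop calculations have been completed [3,4]. Also known are the top-Yukawa terms of $O(\alpha_t^2\alpha_s,\alpha_t^3)$ [5], higher QCD corrections to the one-loop result [6,7], and the three-loop terms with the maximal number of fermion loops [8]. Most recently, the full $O(\alpha^2\alpha_s)$ correction to $M_W$ has been computed [9].

The only three-loop correction to $M_W$ still missing is therefore that of $O(\alpha^3)$. The on-shell prediction is used in fully expanded form. It omits, for instance, $(\Delta\alpha)^2$ times the bosonic one-loop correction, and such terms motivated the 2 MeV uncertainty assigned to $O(\alpha^3)$ in Ref. [3]. Our aim is to determine these terms and to extend the heavy-top logarithms of Refs. [1,2] to all loop orders.

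Both methods have predecessors. Resumming $\Delta\alpha$ and $\Delta\rho$ by using $G_\mu$ as the coupling is an old idea [1,11,12]. The $\overline{\rm MS}$ calculations [13] contain such products implicitly, but they lack the complete $O(\alpha^2\alpha_s)$ correction. Top and Higgs logarithms have been derived from effective theories at low orders [14]. To our knowledge, the all-order result of Eqs. (8) and (9), its three-loop coefficients, and the evaluation in Table 2 are new.

We recall that $M_W$ is obtained from $\alpha$, $G_\mu$ and $M_Z$ through [10]

$$s^2c^2=\frac{\pi\alpha}{\sqrt2G_\mu M_Z^2}\,R,\qquad R\equiv1+\Delta r,\tag{1}$$

where $c^2=1-s^2=M_W^2/M_Z^2$. This is the convention of Refs. [3,9]; in Ref. [1], $R$ is written as $1/(1-\Delta r)$. Masses are defined by the complex poles. Fermions other than the top are massless, except in $\Delta\alpha$, the light-fermion photon vacuum polarization at $q^2=M_Z^2$. We introduce

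$$\tilde\alpha=\frac{\alpha}{1-\Delta\alpha},\qquad g^2=4\sqrt2G_\mu M_W^2,\qquad a=\frac{g^2}{16\pi^2},\qquad \xi=\frac{4\pi\tilde\alpha}{g^2},\tag{2}$$

and regard $\xi$ and $s_{eff}^2$ as quantities to be calculated from $g^2$ and the masses:

$$\xi=s^2+\sum_{n\ge1}a^nX_n,\qquad s_{eff}^2=s^2+\sum_{n\ge1}a^nY_n .\tag{3}$$

The coefficients, which include QCD corrections, have two properties at every order.

*They are independent of the light-fermion masses.* The pole masses, the Wilson coefficient $G_\mu$ and the ratio of couplings $s_{eff}^2$ have finite massless limits when written in terms of $\overline{\rm MS}$ parameters [11]. So does the coupling $\hat\alpha$ of the five-flavor QED×QCD theory. In that theory $1/\alpha=1/\hat\alpha+\Pi(0)$, and the definition of $\Delta\alpha$ gives $1/\tilde\alpha=1/\hat\alpha+{\rm Re}\,\Pi(M_Z^2)$. The mass-singular quantity $\Pi(0)$ is thus absent from $\tilde\alpha$.

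*They contain no explicit factor $1/s^2$.* Take $g_0$ and the bare masses as independent parameters, with $s_0^2=1-M_{W0}^2/M_{Z0}^2$ and $e_0=g_0s_0$. The Feynman rules then contain only non-negative powers of $s_0$, and observables are even in $s_0$. Hence $g^2$ and the physical masses equal their bare values plus loop series free of $1/s_0^2$.

This map is the identity at lowest order. Its order-by-order inversion involves only products and derivatives with respect to $g_0^2$ and the masses, neither of which produces an inverse power of $s^2$. The same holds on substituting it into the bare expressions for $\tilde\alpha$ and $s_{eff}^2$. Indeed, in the background-field gauge $4\pi\alpha=g_0^2s_0^2/[1+\Pi_{\gamma\gamma}(0)]$ [15], while $s_{eff}^2$ is a ratio whose denominator, the axial coupling, starts as $g_0/c_0$.

Now Eq. (1) gives $a=a_0R$, with $a_0=\alpha/4\pi s^2$, and $\xi=s^2/[(1-\Delta\alpha)R]$. Defining $h_n=-a_0^nX_n/s^2$ and $k_n=a_0^nY_n/s^2$, we obtain the exact relations

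$$R=\frac1{1-\Delta\alpha}+\sum_{n\ge1}h_nR^{n+1},\qquad \frac{s_{eff}^2}{s^2}\equiv1+\Delta\kappa=1+\sum_{n\ge1}k_nR^n .\tag{4}$$

They contain only physical parameters and no electroweak renormalization scale. Expanding in $\alpha$, with $\Delta\alpha$ counted as first order, we find

$$\begin{aligned}\Delta r_1&=\Delta\alpha+h_1,\\ \Delta r_2&=\Delta\alpha^2+2\Delta\alpha\,h_1+2h_1^2+h_2,\\ \Delta r_3&=\Delta\alpha^3+3\Delta\alpha^2h_1+6\Delta\alpha\,h_1^2+5h_1^3+(3\Delta\alpha+5h_1)h_2+h_3,\end{aligned}\tag{5}$$

$$\Delta\kappa_1=k_1,\qquad\Delta\kappa_2=k_1\Delta r_1+k_2,\qquad\Delta\kappa_3=k_1\Delta r_2+2k_2\Delta r_1+k_3 .\tag{6}$$

At fixed $a_0$, the functions $h_n$ and $k_n$ carry no $\Delta\alpha$ and at most one factor $1/s^2$. At any order, therefore, all terms with $\Delta\alpha$ or with several factors $1/s^2$ are fixed by lower orders. Eq. (6) completes the leading reducible terms included in Ref. [4].

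We turn to the top-mass dependence of $X_n$ and $Y_n$. Let

$$x_t=\frac{G_\mu M_t^2}{8\sqrt2\pi^2},\qquad L=\ln\frac{M_t^2}{M_Z^2},\qquad a_s=\frac{\alpha_s}{\pi}.$$

The heavy-top limit is $a\to0$ at fixed $x_t$, $M_H/M_t$ and $s^2$. The gaugeless theory supplies two functions: $\varepsilon=1-1/\rho$, and the correction $\tau$ that changes the isospin coupling of $b_L$ to the $Z$ from $-\frac12$ to $-\frac12(1+\tau)$. Their first terms are [16,17]

$$\varepsilon=3x_t\,(1+\rho_2x_t+\delta_1a_s+\dots),\qquad \tau=-2x_t\Big(1+\tau_2x_t-\frac{\pi^2}{3}a_s+\dots\Big).\tag{7}$$

Here $\delta_1=-\frac29(\pi^2+3)$, and $\rho_2,\tau_2$ are known functions of $M_H/M_t$. Put $\bar s^2=s^2+c^2\varepsilon$ and $\dot\varepsilon=x_t\,\partial\varepsilon/\partial x_t$. We shall show that, *to all orders in $x_t$ and through first order in $\alpha_s$,*

$$\xi=\bar s^2+aL\,(u-d-2\bar s^2w)+O(a),\qquad s_{eff}^2=\bar s^2+aL\,(u-d-\bar s^2w)+O(a),\tag{8}$$

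where the terms of order $a$ that are not shown contain no $L$, and

$$\begin{aligned}u&=\tfrac1{12}\varepsilon(3+\varepsilon)+\tfrac12(1+a_s)(1+\tau)^2,\\ w&=\tfrac1{12}(1+3\varepsilon)+\tfrac13(1+a_s)(1+\tau),\\ d&=\tfrac34\Big\{c^2\varepsilon(1-\varepsilon)(3+\varepsilon)+\bar s^2(1-\varepsilon)^2+\big[c^2(2+\varepsilon+\varepsilon^2)+\bar s^2(1-\varepsilon)\big]\dot\varepsilon\Big\}.\end{aligned}\tag{9}$$

To derive these formulae we integrate out the top and the Higgs boson, which leaves a gauged nonlinear sigma model. We absorb the gauge couplings in the fields. In the unitary gauge, the bosonic terms that contribute to transverse two-point functions are

$$\begin{aligned}{\cal L}={}&\frac{v^2}8\Big[(W^1)^2+(W^2)^2+\eta\,(W^3-B)^2\Big]\\&-\frac14\Big[Z_{11}\big((W^1_{\mu\nu})^2+(W^2_{\mu\nu})^2\big)+Z_{33}(W^3_{\mu\nu})^2+2Z_{3B}W^3_{\mu\nu}B^{\mu\nu}+Z_{BB}B_{\mu\nu}^2\Big].\end{aligned}\tag{10}$$

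At leading order $\eta=1-\varepsilon$, $Z_{11}=Z_{33}=1/g^2$, $Z_{BB}=1/g'^2$ and $Z_{3B}=0$. We do not expand in $\varepsilon$.

In the gaugeless limit the only light fermion coupled to the Goldstone bosons is $b_L$, through $\tau$. The other quarks acquire such couplings only at $O(\alpha_s^2)$. Each electroweak loop of the effective theory costs a factor $g^2/16\pi^2$ or $M_Z^2/16\pi^2v^2$, so one such loop suffices at order $a$. Four-$b$ operators and the Wess–Zumino term do not enter lepton amplitudes at this order.

The matching coefficients at $\mu=M_t$ contain no $L$, nor do the loops of the effective theory at $\mu=M_Z$. The relation of the pole masses $M_t$ and $M_H$ to the parameters at $\mu=M_t$ also contains no $L$ at order $a$. This is because the soft fields couple to a heavy particle only through covariant derivatives, so that a soft loop shifts its mass by at most $O(aM_Z)$.

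All logarithms of order $a$ are thus obtained by evolving Eq. (10) from $M_t$ to $M_Z$ and using its tree-level relations. With $Z_{3\gamma}=Z_{33}+Z_{3B}$ and $Z_{\gamma\gamma}=Z_{33}+2Z_{3B}+Z_{BB}$, these are

$$\sqrt2G_\mu=\frac1{v^2},\quad M_W^2=\frac{v^2}{4Z_{11}},\quad M_Z^2=\frac{\eta v^2/4}{Z_{33}-Z_{3\gamma}^2/Z_{\gamma\gamma}},\quad 4\pi\tilde\alpha=\frac1{Z_{\gamma\gamma}},\quad s_{eff}^2=\frac{Z_{3\gamma}}{Z_{\gamma\gamma}}.\tag{11}$$

The evolution equations are derived in the Appendix. With $t^2=g'^2/g^2=\bar s^2/(c^2\eta)$ they read

$$\begin{aligned}\gamma_v&\equiv\frac{d\ln v^2}{d\ln\mu}=\tfrac32a\,\big[4-3\eta+\eta^2+t^2\eta^2\big],\\ \gamma_\eta&\equiv\frac{d\ln\eta}{d\ln\mu}=-\tfrac32a\,\big[(1-\eta)(4-\eta)+t^2\eta^2\big],\\ \frac{dZ_{ij}}{d\ln\mu}&=-\frac{b_{ij}}{8\pi^2},\qquad b_{33}-b_{11}=u,\qquad b_{3\gamma}-b_{11}=w .\end{aligned}\tag{12}$$

At $\mu=M_Z$ we therefore have $g^2Z_{11}=1$, $g^2Z_{33}=1+aLu$ and $g^2Z_{3\gamma}=1+aLw$.

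The parameter $\eta$ receives two logarithms. One comes from its own running. The other arises because the gaugeless function must be evaluated at $M_t^2/16\pi^2v^2(M_t)=x_t(1-\frac12L\gamma_v)$, since $G_\mu$ measures $v^2(M_Z)$. Thus

$$\eta(M_Z)=1-\varepsilon-\tfrac12L\,(\eta\gamma_\eta-\gamma_v\dot\varepsilon)=1-\varepsilon+aL\,d/c^2 .\tag{13}$$

Finally, Eq. (11) gives $c^2\eta(M_Z)=1+aLu-\xi(1+aLw)^2$ and $s_{eff}^2=\xi(1+aLw)$. Solving these to first order in $a$ yields Eq. (8).

For the explicit coefficients, write the logarithm in $\xi$ as $aL(E_0+E_1x_t+E_2x_t^2+E_sx_ta_s+\dots)$, and that in $s_{eff}^2$ likewise with $F$ in place of $E$. Inserting Eq. (7), we find

$$\begin{aligned}E_0&=\tfrac12-\tfrac{19}{12}s^2,& F_0&=\tfrac12-\tfrac76s^2,\\ E_1&=-\tfrac{69}4+\tfrac{217}{12}s^2,\qquad& F_1&=-16+\tfrac{203}{12}s^2,\end{aligned}\tag{14}$$

and at three loops

$$\begin{aligned}E_2&=\tfrac{63}4-13s^2-\big(\tfrac{79}4-19s^2\big)\rho_2-\big(2-\tfrac43s^2\big)\tau_2,\\ F_2&=16-\tfrac{53}4s^2-\tfrac{37}2c^2\rho_2-\big(2-\tfrac23s^2\big)\tau_2,\\ E_s&=\big(-\tfrac{61}4+\tfrac{67}4s^2\big)\delta_1+\big(\tfrac{\pi^2}3-1\big)\big(2-\tfrac43s^2\big)-2c^2,\\ F_s&=\big(-14+\tfrac{65}4s^2\big)\delta_1+\big(\tfrac{\pi^2}3-1\big)\big(2-\tfrac23s^2\big)-c^2 .\end{aligned}\tag{15}$$

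$E_2$ and $F_2$ involve at most two closed fermion loops, so they do not overlap with the $O(\alpha^3)$ results of Ref. [8]. $E_s$ is contained implicitly in the numerical result of Ref. [9].

Eq. (14) can be compared with the diagrammatic calculations. $E_0$ reproduces the familiar one-loop top and Higgs logarithms in $\Delta r$. At two loops we pass to the $\overline{\rm MS}$ quantities of Ref. [1] at $\mu=M_Z$.

Let $\Delta b$ be the difference between the coefficients $b$ of the effective theory and of the SM. The two-loop Yukawa terms of the SM are $-3x_t$ in $b_{3\gamma}$ and $-26x_t/3$ in $b_{\gamma\gamma}$. Hence $\Delta b_{3\gamma}=-\frac23+\frac{17}6x_t$, $\Delta b_{\gamma\gamma}=-\frac{16}9+\frac{26}3x_t$, and $\Delta b_{11}=-\frac{13}{12}+O(x_t)$. The $\overline{\rm MS}$ quantities follow from

$$\hat k=\frac{s_{eff}^2}{\hat s^2}=1+aL(\Delta b_{3\gamma}-\hat s^2\Delta b_{\gamma\gamma}),\qquad \hat g^2=g^2(1+aL\,\Delta b_{11}),\qquad \hat s^2=s^2+c^2\hat g^2\Delta\bar\rho .$$

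In units of $3x_t/16\pi^2$ we obtain

$$\Delta\hat k^{(2)}\to\Big(\frac{17}{18}-\frac{26}9s^2\Big)L,\qquad \Delta\bar\rho^{(2)}\to\Big(\frac9{4c^2}-\frac{221}{18}+\frac{58}9c^2\Big)L .\tag{16}$$

The first expression agrees with the Appendix of Ref. [1]. The second agrees with Eq. (10a) of Ref. [2], expanded for $M_Z\ll M_H$, plus $\Delta\bar\rho^{(2)}_{add}$ of Ref. [1]. In those formulae, $B0\to L$ when all its arguments are gauge-boson masses or zero. These comparisons test $u$, $w$ and $d$, including the $\dot\varepsilon$ term.

For the numerical evaluation we use the point of Ref. [9]: $M_Z=91.1876$ GeV and $M_W=80.385$ GeV (complex-pole values 91.1535 and 80.358 GeV), $M_H=125.1$ GeV, $M_t=173.2$ GeV and $\alpha_s=0.118$. That work does not quote $\Delta\alpha$, and we take $0.0590$. A change of $10^{-4}$ in this value affects our shift by about 0.01 MeV. At this point $s^2=0.22284$, $a_0=2.606\times10^{-3}$, $L=1.284$, $\rho_2=-5.84$ and $\tau_2\simeq1.9$, so that $E_2\simeq100$ and $F_2\simeq94$.

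Table 1 lists the known contributions to $\Delta r$ and the corresponding $h_{nm}$, where $m$ is the power of $\alpha_s$. All entries are treated as terms of an expansion in $\alpha$. Normalizing the $\alpha_t^3$ and $\alpha_t\alpha_s^3$ entries to $G_\mu$ instead would change our result by less than 0.1 MeV. Refinements of the QCD corrections [7] enter through $h_1$, and alter our shift by only about 2% of their own effect.

Pure fermion loops give $(h_1,h_2,h_3)=(-333.6,\,-9.87,\,-0.302)\times10^{-4}$, as shown in the Appendix. With these values Eq. (5) yields $\Delta r_3=0.25\times10^{-4}$. This agrees with Ref. [8] and checks both Eq. (5) and our treatment of the complex poles.

The product terms in $\Delta r_3$ amount to $1.127\times10^{-4}$ in the full theory. Of this, $0.553\times10^{-4}$ has three fermion loops and is already included in Ref. [9]. At four loops, Eq. (5) gives the product terms

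$$\begin{aligned}O(\alpha^2\alpha_s^2):&\quad(2\Delta\alpha+4h_{10})h_{12}+2h_{11}^2,\\ O(\alpha^3\alpha_s):&\quad(3\Delta\alpha^2+12\Delta\alpha\,h_{10}+15h_{10}^2+5h_{20})h_{11}+(3\Delta\alpha+5h_{10})h_{21}.\end{aligned}\tag{17}$$

Solving Eq. (4) without expansion gives $\Delta r=365.8\times10^{-4}$, whereas the contributions in Ref. [9] add up to $364.8\times10^{-4}$. Table 2 shows how the difference arises. We convert it with $\delta M_W\simeq-17\ {\rm GeV}\times\delta\Delta r$. This factor includes the dependence of $\Delta r$ on $M_W$ and can be read off from the $O(\alpha^2)$ row of Table 1 in Ref. [9].

Several features deserve comment.

(a) The new $O(\alpha^3)$ products cancel strongly. Those containing $\Delta\alpha$ contribute $+3.32\times10^{-4}$, or $-5.6$ MeV, and the others contribute $-2.75\times10^{-4}$. Ref. [3] expected a partial cancellation of this kind. The remainder is now fixed at $-1.0$ MeV. Resumming $\Delta\alpha$ alone would overestimate it by a factor of almost six.

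(b) The three-loop logarithm is as large as the leading $M_t^6$ term and has the same sign. At fixed $\alpha$, $G_\mu$ and $M_Z$ it raises $M_W$ by 0.2 MeV and changes $s_{eff}^2$ by $aLx_t^2\,[F_2-c^2E_2/(c^2-s^2)]\simeq-1.6\times10^{-6}$. We have not evaluated the products of Eq. (6) numerically.

(c) This is not a complete $O(\alpha^3)$ calculation. The unknown part of $h_3$ is free of $\Delta\alpha$, has at most one factor $1/s^2$, and begins with a non-logarithmic $M_t^4$ term. Since $L$ is not large, that term may exceed the logarithm. The four-loop coefficient $h_{22}$ is also unknown. The rough estimate $h_{22}\sim h_{21}h_{12}/h_{11}$ suggests that it could be comparable with our total shift and opposite in sign. We therefore do not assign a new overall theoretical error.

Adding the terms determined here to the prediction of Ref. [9] gives

$$\delta M_W=-1.7\ {\rm MeV}.\tag{18}$$

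This offsets about half of the $+3.14$ MeV found in that work. It is well below the present CMS error of 9.9 MeV, but about seven times the total error projected for FCC-ee [9].

## Appendix

We first derive Eq. (12). Related one-loop calculations with custodial breaking, and the geometric method used here, can be found in Ref. [18].

The first line of Eq. (10) is $\frac12G_{ij}D_\mu\phi^iD^\mu\phi^j$, with $D_\mu\phi^i=\partial_\mu\phi^i+A^a_\mu K_a^i$ and $a=1,2,3,B$. The metric is $\frac14v^2(\sigma_1^2+\sigma_2^2+\eta\sigma_3^2)$. The $\sigma_a$ are the left-invariant forms on SU(2), with $d\sigma_1=-\sigma_2\wedge\sigma_3$ and cyclic permutations. The Killing vectors $K_{1,2,3}$ are right-invariant, and $-K_B$ is the left-invariant field dual to $\sigma_3$.

We expand in normal coordinates $\chi^i$ and quantum gauge fields ${\cal A}^a$, in the background Landau gauge $D\cdot{\cal A}=0$. After integration by parts and use of the Killing equation, the only term mixing them is

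$$2{\cal A}^a_\mu\,\chi^i\,\nabla_iK_{aj}\,D^\mu\phi^j .$$

Since $\chi$ is massless, pure Goldstone loops have no two-derivative divergence in dimensional regularization. Insertions of the gauge-boson mass matrix produce only a constant divergence. A loop on a lepton line depends on $\phi$ only through that matrix or through two mixing vertices. It is then convergent, so no new lepton operator needs a counterterm.

There remains the ${\cal A}\chi$ loop. The transverse projector averages to $\frac34$, and the modes between $\mu$ and $\Lambda$ change the Euclidean Lagrangian by

$$-\frac12\cdot4\cdot\frac34\,\frac{\ln(\Lambda^2/\mu^2)}{16\pi^2}\sum_ag_a^2\,\nabla_lK_{ai}\nabla^lK_{aj}\,D_\mu\phi^iD_\mu\phi^j .$$

It follows that

$$\frac{dG_{ij}}{d\ln\mu}=\frac6{16\pi^2}\sum_ag_a^2\,\nabla_lK_{ai}\nabla^lK_{aj}.\tag{A1}$$

By homogeneity it suffices to work at the identity. For $a=1,2,3$, the components $O_{ab}=\sigma_b(K_a)$ there satisfy $O=1$ and $dO_{ad}=-dO_{da}=\sigma_c$, for cyclic $(a,c,d)$. Let $G_c$ denote the diagonal entries of the metric. The one-form dual to $K_a$ then has exterior derivative $(G_c+G_d-G_a)\,\sigma_c\wedge\sigma_d$, and the one dual to $K_B$ has $G_3\,\sigma_1\wedge\sigma_2$. Since $\nabla_iK_j$ is half the exterior derivative, its independent orthonormal components are

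$$\nabla_2K_{1,3}=\nabla_3K_{2,1}=\tfrac12\sqrt\eta,\qquad\nabla_1K_{3,2}=1-\tfrac12\eta,\qquad\nabla_1K_{B,2}=\tfrac12\eta .\tag{A2}$$

The last two add up to 1, the electric charge of the Goldstone boson. The 11 and 33 components of Eq. (A1) give

$$\frac{d\ln v^2}{d\ln\mu}=\tfrac32a\big[\eta+(2-\eta)^2+t^2\eta^2\big],\qquad\frac{d\ln(\eta v^2)}{d\ln\mu}=3a\eta,$$

which are equivalent to the first two lines of Eq. (12).

In the kinetic terms, the Goldstone bosons act as real scalars with charge matrices $\nabla K_a$ and contribute $\frac16\nabla_iK_{aj}\nabla^iK_b^{\,j}$ to $b_{ab}$. Each Weyl fermion contributes $\frac23$ times the product of its charges, multiplied by $1+a_s$ for quarks. The gauge bosons and the nine complete light doublets give the same amount $b_0$ to $b_{11}$, $b_{33}$ and $b_{3\gamma}$. Adding the three colors of $b_L$, we find

$$\begin{aligned}b_{11}&=b_0+\tfrac1{12}\eta,\\ b_{33}&=b_0+\tfrac1{12}(2-\eta)^2+\tfrac12(1+a_s)(1+\tau)^2,\\ b_{3\gamma}&=b_0+\tfrac16(2-\eta)+\tfrac13(1+a_s)(1+\tau).\end{aligned}\tag{A3}$$

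With $\eta=1-\varepsilon$, the differences are $u$ and $w$ of Eq. (9).

Next we give the pure fermion-loop part of the $h_n$. In this approximation Eq. (11) holds with $\eta=1-3x_t$ and with momentum-dependent $Z_{ij}$, given by the one-loop self-energies. Put $z=q^2/M_t^2$ and $\ell=\frac53-\ln(-z-i0)$, and let $C$ be a common real constant. Then

$$\begin{aligned}16\pi^2Z_{11}&=C+3\ell+\tfrac13+\tfrac38z+\tfrac1{10}z^2+\tfrac1{24}z^3+\dots,\\ 16\pi^2Z_{33}&=C+\tfrac72\ell-\tfrac14+\tfrac3{40}z+\tfrac1{140}z^2+\dots,\\ 16\pi^2Z_{3\gamma}&=C+\tfrac{10}3\ell+\tfrac2{15}z+\tfrac1{70}z^2+\dots,\\ 16\pi^2Z_{\gamma\gamma}&=\frac1{a\xi}+\tfrac{80}9\big[\ell-{\rm Re}\,\ell(M_Z^2)\big]+\tfrac{16}{45}z+\tfrac4{105}z^2+\dots\end{aligned}\tag{A4}$$

At the complex poles $q_V^2=M_V^2-iM_V\Gamma_V$, the mass relations become

$$g^2Z_{11}(q_W^2)=\frac{M_W^2}{q_W^2},\qquad g^2\Big[Z_{33}-\frac{Z_{3\gamma}^2}{Z_{\gamma\gamma}}\Big](q_Z^2)=(1-3x_t)\frac{M_W^2}{q_Z^2}.\tag{A5}$$

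These four real equations fix $C$, the two widths and $\xi$. Using $x_t=aM_t^2/4M_W^2$ and expanding in $a$, we find at our input point

$$\begin{gathered}\frac{\Gamma_W}{M_W}=3\pi a\,(1+2.91a+\dots),\qquad\frac{\Gamma_Z}{M_Z}=9.927a+35.1a^2+\dots,\\ \frac\xi{s^2}=1+12.801a+145.3a^2+1.71\times10^3a^3+\dots\end{gathered}\tag{A6}$$

The last series gives the values of $h_{1,2,3}$ quoted in the text.

---

| Order | $10^4\,\Delta r$ | Coefficient | $10^4\,h$ |
|---|---|---|---|
| $\alpha$ | 296.8 | $h_{10}$ | −293.2 |
| $\alpha\alpha_s$ | 35.1 | $h_{11}$ | 35.1 |
| $\alpha\alpha_s^2$ | 7.1 | $h_{12}$ | 7.1 |
| $\alpha_t\alpha_s^3$ | 1.33 | $h_{13}$ | 1.33 |
| $\alpha^2$ | 29.0 | $h_{20}$ | 11.59 |
| $\alpha^2\alpha_s$ | −4.64 | $h_{21}$ | −4.67 |
| $\alpha^3$, three fermion loops | 0.25 | part of $h_{30}$ | −0.30 |
| $\alpha_t^3$ | −0.14 | part of $h_{30}$ | −0.14 |
| $\alpha^3M_t^4L$, Eq. (15) | not included | part of $h_{30}$ | −0.14 |

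**Table 1.** Contributions to $\Delta r$ from Table 1 and Eqs. (16) and (18) of Ref. [9], and the coefficients that follow from Eq. (5). That work lists some contributions only in sums. We divide its entry 42.2 for $\alpha\alpha_s+\alpha\alpha_s^2$ in the ratio found in Ref. [3], interpolate $\alpha_t^3$ from Ref. [3], and take the three-fermion-loop term from Ref. [8]. The $\alpha_t\alpha_s^3$ entry and the two-fermion-loop part of $\alpha^2\alpha_s$ ($-1.14$) follow by subtraction. The uncertainty of these separations affects Table 2 at the 0.01 MeV level.

| New contribution | $10^4\,\delta\Delta r$ | $\delta M_W$ (MeV) |
|---|---|---|
| $O(\alpha^3)$ products with at most two fermion loops | 0.57 | −0.98 |
| $O(\alpha^3M_t^4L)$ | −0.14 | +0.23 |
| $O(\alpha^2\alpha_s^2)$ products | 0.25 | −0.43 |
| $O(\alpha^3\alpha_s)$ products | 0.15 | −0.26 |
| All further terms generated by Eq. (4) | 0.13 | −0.22 |
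| Total | 0.97 | −1.65 |

**Table 2.** Shifts relative to the prediction of Ref. [9]. Entries are rounded separately.
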